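\documentclass[12pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\title[Cusps are Frobenius liftable]{A short proof that cusp surface singularities are Frobenius liftable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kawakami and Takamatsu that cusp
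surface singularities lift modulo $p^2$ together with Frobenius. The lifting
is constructed directly, without the Cartier operator.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. A variety over
$k$ is Frobenius liftable, or $F$-liftable, if it has a flat lifting to
$W_2(k)$ to which its Frobenius extends. For projective varieties this
condition is the subject of \cite{MS87,BTLM,AWZ}, and for singularities it is
the subject of \cite{Zda18}.

A normal surface singularity is a \emph{cusp} if the reduced exceptional curve
of its minimal resolution is a cycle of smooth rational curves or a rational
curve with a single node. Mehta and Srinivas proved that cusps are $F$-pure
\cite[Theorem~1.2]{MS91}. Kawakami and Takamatsu conjectured the following
stronger statement in \cite{KT1} and proved it in \cite{KT2}.

\begin{theo}\label{thm:main}
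Every cusp surface singularity $(P\in X)$ over an algebraically closed field
of characteristic $p>0$ is $F$-liftable.
\end{theo}

This was the last case in their classification of $F$-liftable surface
singularities. Their proof, the only one we know of, splits the logarithmic
Cartier operator on a log resolution. The obstruction group is shown to vanish
by an induction over all exceptional cycles, a depth argument for the cokernel
of Frobenius on the exceptional curve, and a diagram chase. The splitting is
then turned into a lifting by \cite[Variant~3.3.2]{AWZ}. Finally, $F$-liftability
passes to $X$ by \cite[Proposition~3.9]{KT1}, which rests on reflexive Cartier
operators and on the canonical liftings of $F$-split schemes.

In this note we derive Theorem~\ref{thm:main} from one elementary statement on
the minimal resolution $Y$, with exceptional curve $E$:
\begin{quote}
\emph{If a vector bundle $V$ on $Y$ is trivial on the normalization of $E$,
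then $F^*\colon H^1(Y,V)\to H^1(Y,F^*V)$ is bijective.}
\end{quote}
The reason is that $H^1(Y,V)$ is the cokernel of a square matrix over $k$,
which records the gluing at the nodes of $E$, and Frobenius only raises its
entries to the $p$-th power. We use the statement twice. Surjectivity for
$V=T_Y(-\log E)$ lets us reglue a lifting of $Y$ so that Frobenius lifts.
Injectivity for $V=\sO_Y$ shows that the global functions on this lifting form
a lifting of $X$. The Cartier operator, the two theorems quoted above, the
induction over cycles and the depth argument are not needed. Nor do we use
$K_Y+E\sim0$, or blow up the node when $E$ is irreducible.

From \cite{KT2} we keep Lemma~\ref{lem:trivial}, which we reprove, and the idea
of studying Frobenius on $H^1$ by restricting to $E$ and to its components.
The regluing is the method that Nori and Srinivas used for canonical liftings
in \cite[Appendix]{MS87}. Descending a lifting by taking global functions is
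standard when $H^1(Y,\sO_Y)=0$ \cite[Proposition~2.1]{LS14}. For a cusp this
group is nonzero, and the injectivity of Frobenius on it, familiar from the
study of $F$-purity, takes the place of vanishing.

\section{Preliminaries}

\subsection{Notation and terminology}

We write $F$ for the absolute Frobenius. For a vector bundle $V$, we denote by
$F^*$ both the additive map of sheaves $V\to F^*V$, $v\mapsto 1\otimes v$, and
the maps it induces on cohomology.

\begin{defn}
A variety $X$ is \emph{$F$-liftable} if there are a flat $W_2(k)$-scheme
$\wt X$ with reduction $X$ and an endomorphism of $\wt X$ that reduces to $F$
and lies over the Frobenius of $W_2(k)$. A singularity $(P\in X)$ is
\emph{$F$-liftable} if some open neighborhood of $P$ is.
\end{defn}

\subsection{Liftings of normal crossing pairs}

An \emph{nc pair} over $k$ or $W_2(k)$ will mean a smooth separated scheme of
finite type with a divisor that is, \'etale locally, the pullback of
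$\{xy=0\}$ under an \'etale map to $\mathbb{A}^2$. The components of the
divisor may have nodes.

Let $(Y,E)$ be an nc pair over $k$, and let $T\coloneqq T_Y(-\log E)$ be the
dual of $\Omega^1_Y(\log E)$. Sections of $T$ act on $\sO_Y$ as derivations,
and sections of $F^*T$ act by $(a\otimes t)(f)=a\,t(f)^p$. A \emph{lifting} of
$(Y,E)$ is an nc pair $(\wt Y,\wt E)$ over $W_2(k)$ with reduction $(Y,E)$. By
flatness, there is an exact sequence
\begin{equation}\label{eq:lift}
0\to\sO_Y\xrightarrow{\ p\ }\sO_{\wt Y}\to\sO_Y\to0.
\end{equation}
Thus a section $s$ of $T$ or $F^*T$ gives an additive map
$ps\colon\sO_{\wt Y}\to\sO_{\wt Y}$, $f\mapsto p\cdot s(f\bmod p)$. A
\emph{Frobenius lift} is a ring endomorphism $\varphi$ of $\sO_{\wt Y}$ that
reduces to $f\mapsto f^p$, extends the Frobenius of $W_2(k)$, and pulls
$\wt E$ back to $p\wt E$.

We use the following basic facts of deformation theory.

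\begin{prop}[{\cite[Propositions~3.9 and~3.14]{Kato}; see also
\cite[Section~2.3]{AWZ}}]\label{prop:def}
If $H^2(Y,T)=0$, then $(Y,E)$ has a lifting. For any lifting $(\wt Y,\wt E)$
and any affine open $U\subset Y$, the following hold.
\begin{enumerate}
\item For $t\in H^0(U,T)$, the map $\id+pt$ is an automorphism of the lifting
over $U$.
\item Frobenius lifts exist over $U$, and they form a torsor under
$H^0(U,F^*T)$, where $s$ acts by $\varphi\mapsto\varphi+ps$.
\end{enumerate}
\end{prop}

In \'etale coordinates, the Frobenius lifts in (2) are the maps
$x\mapsto x^p(1+pa)$, $y\mapsto y^p(1+pb)$ with $a,b\in\sO_Y$.

\section{Proof of the main theorem}

\begin{conv}\label{conv}
Let $(P\in X)$ be a cusp. We shrink $X$ so that $X=\Spec R$ and $P$ is its only
singular point. Let $Y\to X$ be the minimal resolution, let
$E=E_1+\dots+E_r$ be the reduced exceptional curve, and set
$T\coloneqq T_Y(-\log E)$. We have $H^0(Y,\sO_Y)=R$ by normality, and
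$H^2(Y,T)=0$ because the fibers have dimension at most one
\cite[III, Corollary~11.2]{Har}.

Read the indices modulo $r$. We number the components and the nodes
$q_1,\dots,q_r$ of $E$ cyclically, and choose normalizations
$\nu_i\colon\PP^1\to E_i\subset Y$ with
\[
\nu_i(\infty)=q_i=\nu_{i+1}(0).
\]
This includes the case $r=1$. Put $d_i\coloneqq-E\cdot E_i$. The intersection
form is negative definite \cite[Lemma~14.1]{Lip}, so $\sum_i d_i=-E^2>0$. If
$r\geq2$, then $d_i=-E_i^2-2\geq0$ by minimality. After rotating the indices,
we therefore have, for every $r$,
\[
d_1>0\qquad\text{and}\qquad d_i\geq0\ \text{ for all }i.
\]
\end{conv}

\begin{lem}[{cf.~\cite[Lemma~3.2]{KT2}}]\label{lem:trivial}
Each bundle $\nu_i^*T$ is trivial.
\end{lem}

\begin{proof}
Taking the residue along the branch $\nu_i$ gives an exact sequence
\[
0\to\Omega^1_{\PP^1}(\log(0+\infty))\to\nu_i^*\Omega^1_Y(\log E)
\to\sO_{\PP^1}\to0.
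\]
Indeed, in \'etale coordinates in which the branch is $\{x=0\}$, the form
$dx/x$ has residue $1$ and $dy/y$ generates the kernel. Both outer terms are
trivial, and the sequence splits because $H^1(\PP^1,\sO_{\PP^1})=0$.
\end{proof}

\begin{prop}\label{prop:key}
Let $V$ be a vector bundle on $Y$ such that every $\nu_i^*V$ is trivial. Then
$F^*\colon H^1(Y,V)\to H^1(Y,F^*V)$ is bijective.
\end{prop}

\begin{proof}
Let $m$ be the rank of $V$. For $n\geq0$, put $V_n\coloneqq V(-nE)$. The bundle
$\nu_i^*V_n\cong\sO_{\PP^1}(nd_i)^{\oplus m}$ is globally generated and has no
$H^1$. Hence the normalization sequence
\[
0\to V_n|_E\to\bigoplus_i\nu_{i*}\nu_i^*V_n\to\bigoplus_iV_n|_{q_i}\to0
\]
identifies $H^1(E,V_n|_E)$ with the cokernel of
\[
\delta_n\colon\bigoplus_iH^0(\PP^1,\nu_i^*V_n)\to\bigoplus_iV_n|_{q_i},
\qquad (s_i)_i\mapsto\bigl(s_i(\infty)-s_{i+1}(0)\bigr)_i.
\]

For $n\geq1$, we can solve $\delta_n((s_i)_i)=(v_i)_i$ by going once around the
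cycle. Prescribe the value $s_1(\infty)=0$. By global generation, we can choose
$s_2,\dots,s_r$ in turn with $s_{i+1}(0)=s_i(\infty)-v_i$. The last equation
then prescribes $s_1(0)$. A section $s_1$ with the two prescribed values exists
because $nd_1\geq1$. Thus $H^1(E,V_n|_E)=0$ for $n\geq1$.

The sheaf $V_n|_E$ is the kernel of $V|_{(n+1)E}\to V|_{nE}$, and $H^1(Y,V)$ is
a finite $R$-module supported at $P$. So the theorem on formal functions
\cite[III, Theorem~11.1]{Har} gives
\[
H^1(Y,V)=\varprojlim_nH^1(nE,V|_{nE})=H^1(E,V|_E)=\Coker\delta_0.
\]
The same holds for $F^*V$, since $\nu_i^*F^*V=F^*\nu_i^*V$ is trivial.

Frobenius pullback commutes with restriction, so it maps the normalization
sequence of $V$ to that of $F^*V$. Trivializations of the $\nu_i^*V$ identify
the source and the target of $\delta_0$ with $k^{rm}$, both for $V$ and for
$F^*V$. On each of these spaces, $F^*$ raises the coordinates to the $p$-th
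power. It is therefore bijective on the source and on the target, and hence on
the cokernel.
\end{proof}

\begin{thm}\label{thm:lift}
Some lifting $(\wt Y,\wt E)$ of $(Y,E)$ has a Frobenius lift $\varphi$. For
such a lifting, $\wt R\coloneqq H^0(\wt Y,\sO_{\wt Y})$ is a flat lifting of
$R$. In particular, $X$ is $F$-liftable.
\end{thm}

\begin{proof}
\emph{Lifting $Y$.}
By Proposition~\ref{prop:def}, we can choose a lifting of $(Y,E)$ and Frobenius
lifts $\varphi_a$ over the members $U_a$ of an affine open cover of $Y$. Write
$\varphi_a-\varphi_b=ps_{ab}$, where $(s_{ab})$ is a \v{C}ech cocycle in $F^*T$.
By Lemma~\ref{lem:trivial} and the surjectivity in Proposition~\ref{prop:key},
there are a cocycle $(t_{ab})$ in $T$ and sections $s_a\in H^0(U_a,F^*T)$ with
$s_{ab}=F^*t_{ab}+s_a-s_b$. After replacing $\varphi_a$ by $\varphi_a-ps_a$, we
have
\[
\varphi_a(f)=\varphi_b(f)+p\,t_{ab}(f)^p.
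\]
The automorphisms $g_{ab}\coloneqq\id+pt_{ab}$ satisfy $g_{bc}g_{ab}=g_{ac}$.
Since derivations kill $p$-th powers,
\[
g_{ab}(\varphi_a(f))=\varphi_a(f)=\varphi_b(f)+p\,t_{ab}(f)^p
=\varphi_b(g_{ab}(f)).
\]
Regluing the liftings of the $U_a$ along the $g_{ab}$ thus gives a lifting
$(\wt Y,\wt E)$ on which the $\varphi_a$ glue to a Frobenius lift $\varphi$.

\emph{Lifting $X$.}
Let $\partial\colon R\to H^1(Y,\sO_Y)$ be the connecting map of
\eqref{eq:lift}, and let $f\in R$. The endomorphism $\varphi$ induces the
$p$-th power map on both outer terms of \eqref{eq:lift}, so
\[
F^*\partial(f)=\partial(f^p).
\]
Any two local lifts of $f$ to $\sO_{\wt Y}$ have the same $p$-th power. These
powers glue to a global lift of $f^p$, so $\partial(f^p)=0$. The injectivity in
Proposition~\ref{prop:key} for $V=\sO_Y$ now gives $\partial(f)=0$. Hence
\[
0\to R\xrightarrow{\ p\ }\wt R\to R\to0
\]
is exact, which means that $\wt R/p\wt R=R$ and that $\wt R$ is flat over
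$W_2(k)$. The endomorphism of $\wt R$ induced by $\varphi$ lifts the Frobenius
of $R$ and extends that of $W_2(k)$. So $X$ is $F$-liftable, and
Theorem~\ref{thm:main} is proved.
\end{proof}

\medskip
\noindent\textbf{Declaration of generative AI.}
This note was written by Claude, an AI model developed by Anthropic.

\begin{thebibliography}{BTLM97}

\bibitem[AWZ21]{AWZ}
P.~Achinger, J.~Witaszek, and M.~Zdanowicz,
\emph{Global Frobenius liftability I},
J. Eur. Math. Soc. \textbf{23} (2021), 2601--2648.

\bibitem[BTLM97]{BTLM}
A.~Buch, J.~F. Thomsen, N.~Lauritzen, and V.~Mehta,
\emph{The Frobenius morphism on a toric variety},
Tohoku Math. J. (2) \textbf{49} (1997), 355--366.

\bibitem[Har77]{Har}
R.~Hartshorne,
\emph{Algebraic geometry},
Graduate Texts in Mathematics, vol.~52, Springer, 1977.

\bibitem[Kat89]{Kato}
K.~Kato,
\emph{Logarithmic structures of Fontaine--Illusie},
Algebraic analysis, geometry, and number theory,
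Johns Hopkins Univ. Press, 1989, 191--224.

\bibitem[KT26a]{KT1}
T.~Kawakami and T.~Takamatsu,
\emph{On Frobenius liftability of surface singularities},
Doc. Math. \textbf{31} (2026), 905--934.

\bibitem[KT26b]{KT2}
T.~Kawakami and T.~Takamatsu,
\emph{A cusp surface singularity is Frobenius liftable},
preprint (2026), arXiv:2608.00644.

\bibitem[Lip69]{Lip}
J.~Lipman,
\emph{Rational singularities, with applications to algebraic surfaces and
unique factorization},
Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem[LS14]{LS14}
C.~Liedtke and M.~Satriano,
\emph{On the birational nature of lifting},
Adv. Math. \textbf{254} (2014), 118--137.

\bibitem[MS87]{MS87}
V.~B. Mehta and V.~Srinivas,
\emph{Varieties in positive characteristic with trivial tangent bundle},
with an appendix by M.~V. Nori and V.~Srinivas,
Compositio Math. \textbf{64} (1987), 191--212.

\bibitem[MS91]{MS91}
V.~B. Mehta and V.~Srinivas,
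\emph{Normal $F$-pure surface singularities},
J. Algebra \textbf{143} (1991), 130--143.

\bibitem[Zda18]{Zda18}
M.~Zdanowicz,
\emph{Liftability of singularities and their Frobenius morphism modulo $p^2$},
Int. Math. Res. Not. (2018), no.~14, 4513--4577.

\end{thebibliography}

\end{document}
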